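\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title[Divisibility of minus class numbers]
{A short proof of Lemmermeyer's divisibility theorem for minus class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11R29; Secondary 11R18}

\begin{document}

\begin{abstract}
Lemmermeyer \cite{L} extended Masley's divisibility theorem from
cyclotomic fields to arbitrary CM-fields $K\subset L$: the minus class
number of $K$ divides that of $L$ up to an explicit power of $2$. We
prove his theorem by looking at a single group, the minus classes of $K$
that are norms from $L$. No exact sequences, induction or inertia groups
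are needed. The proof is in Section 3 and uses only Section 1. For the
sake of the applications, Sections 2 and 4 give brief proofs, along
classical lines, of his theorems on the unit index and on
Mets\"ankyl\"a's factorization. The three theorems are numbered as in
\cite{L}.
\end{abstract}

\maketitle

\section{Notation}

All number fields lie in $\C$, and $\sigma$ stands for complex
conjugation. For an extension $L/K$ of number fields we write
\begin{itemize}
\item $\OO_K$, $E_K$, $W_K$ for the integers, units and roots of unity
      of $K$, and $w_K=|W_K|$;
\item $\Cl(K)$, $h(K)$, $K^1$ for the class group, class number and
      Hilbert class field of $K$, all in the wide sense;
\item $j_{K\to L}:\Cl(K)\to\Cl(L)$ for extension of ideals, and
      $\kappa_{L/K}$ for its kernel.
\end{itemize}
If $K$ is a CM-field with maximal real subfield $K^+$, we also write
\begin{itemize}
\item $\nu_K:\Cl(K)\to\Cl(K^+)$ for the norm;
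\item $\Cl^-(K)=\ker\nu_K$ and $h^-(K)=|\Cl^-(K)|$;
\item $Q(K)=(E_K:W_KE_{K^+})$.
\end{itemize}
A CM-field $K$ is stable under $\sigma$, and every embedding $K\to\C$
commutes with $\sigma$. For $c\in\Cl(K)$ we have
$c^{1+\sigma}=j_{K^+\to K}(\nu_Kc)$, so $1+\sigma$ kills $\Cl^-(K)$.

From class field theory (see the appendix of \cite{W}) we take the
following. For any extension $L/K$, the Artin symbol induces an
isomorphism
\begin{equation}\label{E1}
 \Cl(K)/N_{L/K}\Cl(L)\;\simeq\;\Gal(L\cap K^1/K).
\end{equation}
Indeed, the norm corresponds to the restriction
$\Gal(L^1/L)\to\Gal(K^1/K)$, whose image is $\Gal(K^1/L\cap K^1)$.
If $K$ and $L$ are stable under $\sigma$ and the class $c$ has symbol
$g$, then $c^\sigma$ has symbol $\sigma g\sigma^{-1}$.

For a CM-field $K$ we have $K\cap(K^+)^1=K^+$, because $(K^+)^1$ is
totally real. So \eqref{E1} shows that $\nu_K$ is onto, and
$h(K)=h^-(K)h(K^+)$.

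\section{Hasse's unit index}

This section serves only to evaluate $\kappa_{L/L^+}$ and $Q(L)$ in the
applications. Its tool is the map $\beta\mapsto\beta^{1-\sigma}$, as in
\cite{H}, \cite{L} and \cite[Theorems 4.12 and 10.3]{W}. The cases
distinguished in \cite[Theorem 1]{L} can be treated together.

Let $L$ be a CM-field, let $K=L^+$, and put
$$\Gamma=\{\beta\in L^\times:\beta^\sigma\OO_L=\beta\OO_L\}.$$
For $\beta\in\Gamma$, all conjugates of the unit $\beta^{1-\sigma}$ have
absolute value $1$, so it lies in $W_L$. The map
$1-\sigma:\Gamma\to W_L$ is onto by Hilbert's Theorem 90, has kernel
$K^\times$, and sends $W_L$ onto $W_L^2$. Hence
\begin{equation}\label{E2}
 \Gamma/W_LK^\times\simeq W_L/W_L^2
\end{equation}
has order $2$.

\begin{thm}\label{T1}
Choose $\gamma\in L^\times$ with
$\gamma^{1-\sigma}\in W_L\setminus W_L^2$, and put
$\pi=\gamma^{1+\sigma}\in K$.
\begin{enumerate}
\item[1.] If $\pi\OO_K$ is not the square of a fractional ideal, then
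      $\kappa_{L/K}=1$ and $Q(L)=1$.
\item[2.] If $\pi\OO_K=\fb^2$, then the class of $\fb$ generates
      $\kappa_{L/K}$. Moreover $Q(L)=2$ if $\fb$ is principal, and
      $Q(L)=1$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{E2}, $\Gamma$ is the disjoint union of $W_LK^\times$ and
$\gamma W_LK^\times$. As $\gamma^2\OO_L=\pi\OO_L$, a fractional ideal
$\fb$ of $K$ satisfies $\fb\OO_L=\gamma\OO_L$ exactly when
$\fb^2=\pi\OO_K$.

If an ideal $\fa$ of $K$ becomes principal in $L$, its generator lies in
$\Gamma$. Thus $\fa\OO_L$ equals $x\OO_L$ or $x\gamma\OO_L$ with
$x\in K^\times$, and this determines $\kappa_{L/K}$. Next,
$E_L\subset\Gamma$ and $E_L\cap W_LK^\times=W_LE_K$. So $Q(L)\le2$, with
equality exactly when $\gamma K^\times$ contains a unit, that is, when
$\gamma\OO_L=x\OO_L$ for some $x\in K^\times$.
\end{proof}

\noindent{\bf Remark.}
To obtain the statement in \cite{L}, take $\gamma=\sqrt\alpha$ if
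$w_L\equiv2\bmod4$ and $L=K(\sqrt\alpha\,)$; then $\pi=-\alpha$. If
$2^m\,\|\,w_L$ with $m\ge2$, so that $L=K(\sqrt{-1}\,)$, take
$\gamma=1+\zeta_{2^m}$; then $\pi=2+\zeta_{2^m}+\zeta_{2^m}^{-1}$.

\medskip\noindent{\bf Examples.}

1. Suppose that $\gamma\in\Gamma$ and that $\gamma\OO_L$ is not extended
from $K$. Then $\gamma\notin W_LK^\times$, so
$\gamma^{1-\sigma}\notin W_L^2$. The first case of Theorem \ref{T1}
applies, and $\kappa_{L/K}=1$, $Q(L)=1$.

2. If $L=\Q(\zeta_f)$ with $f\ge3$ and $f\not\equiv2\bmod4$, then
$\kappa_{L/L^+}=1$. Indeed, we may take $\gamma=1-\zeta_f$, since
$\gamma^{1-\sigma}=-\zeta_f$ generates $W_L$. If $f$ is a prime power,
then $\gamma$ generates a prime ramified over $L^+$, and Example 1
applies. Otherwise $\gamma$ is a unit and $\fb=(1)$.

\section{Lemmermeyer's divisibility theorem}

We come to the main result of \cite{L}.

\begin{thm}\label{T2}
For CM-fields $K\subset L$, the number
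$$\delta(L/K)=\frac{(L\cap K^1:K)}{(L^+\cap(K^+)^1:K^+)}$$
is an integer and a power of $2$, and
$$h^-(K)\ \big|\ h^-(L)\cdot|\kappa_{L/L^+}|\cdot\delta(L/K).$$
\end{thm}

\begin{proof}
Put $A=\Cl(L)$, $B=N_{L/K}A$ and $D=B\cap\Cl^-(K)$. It suffices to show
that
\begin{enumerate}
\item[a)] $D$ has index $\delta(L/K)$ in $\Cl^-(K)$;
\item[b)] $D$ contains $\Cl^-(K)^2$;
\item[c)] $|D|$ divides $h^-(L)\cdot|\kappa_{L/L^+}|$.
\end{enumerate}

a) The norm $\nu_K$ maps $\Cl(K)$ onto $\Cl(K^+)$ with kernel
$\Cl^-(K)$. It maps $B$ onto $N_{L^+/K^+}\nu_LA=N_{L^+/K^+}\Cl(L^+)$
with kernel $D$. By \eqref{E1},
$$(\Cl^-(K):D)=\frac{(\Cl(K):B)}{(\Cl(K^+):N_{L^+/K^+}\Cl(L^+))}
  =\delta(L/K).$$

b) The elements of $\Gal(L\cap K^1/K)$ extend to embeddings of $L$, so
they commute with $\sigma$. By \eqref{E1}, $\sigma$ therefore acts
trivially on $\Cl(K)/B$. For $c\in\Cl^-(K)$ this gives
$c^2=c^{1-\sigma}\in B$.

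c) Since $N_{L/K}$ commutes with $\sigma$, the group $B$ is
$\sigma$-stable and $B/B^{1+\sigma}$ is a quotient of $A/A^{1+\sigma}$.
The kernel of $1+\sigma$ on the finite group $B$ contains $D$ and has
order $(B:B^{1+\sigma})$. Hence $|D|$ divides
\[
 (A:A^{1+\sigma})=(\Cl(L):j_{L^+\to L}\Cl(L^+))
  =h^-(L)\cdot|\kappa_{L/L^+}|.\qedhere
\]
\end{proof}

\noindent{\bf Remark.}
The only earlier proof of this statement known to me is the one in
\cite{L}. It also starts from \eqref{E1}. It applies the snake lemma to
the norms on $\Cl^-$, on $\Cl$ and on the real class groups, combines the
resulting six-term sequence with a four-term sequence, and then compares
two of the kernels by means of $j_{L^+\to L}$. Steps a) and c) replace
this computation, c) being the counterpart of the comparison of kernels.
The assertion about $\delta(L/K)$ is proved in \cite{L} by a separate
induction on the degree and a study of inertia fields. Step b) replaces
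that argument and gives a little more: $\delta(L/K)$ is the order of an
elementary abelian $2$-quotient of $\Cl^-(K)$.

The divisibility question for general CM-fields was already raised by
Yokoyama \cite{Y}. Horie \cite{Ho} proved $h^-(K)\mid4h^-(L)$ for abelian
fields, and Okazaki \cite{O} proved it for all CM-fields. That theorem is
neither used nor reproved here; Theorem \ref{T2} is the sharper of the
two when $|\kappa_{L/L^+}|\,\delta(L/K)\le2$. The quotient
$A/A^{1+\sigma}$ is a familiar substitute for the minus class group (see
for instance \cite{F}), and as I recall, the norm on such quotients is
also used in \cite{O}. No novelty is claimed for that device. The
simplification consists in reading both assertions of Theorem \ref{T2}
off the one group $D$.

\begin{cor}[Louboutin and Okazaki; see \cite{LOO}]
If $K\subset L$ are CM-fields and $n=(L:K)$ is odd, then
$N_{L/K}:\Cl^-(L)\to\Cl^-(K)$ is onto. In particular
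$h^-(K)\mid h^-(L)$.
\end{cor}

\begin{proof}
Let $c\in\Cl^-(K)$. By b), $c^2=N_{L/K}x$ for some $x\in\Cl(L)$. Then
$c^4=N_{L/K}(x^{1-\sigma})$ and $c^n=N_{L/K}(j_{K\to L}c)$ are both norms
from $\Cl^-(L)$, and hence so is $c$.
\end{proof}

\begin{cor}[Masley \cite{MM}]
For $m\ge3$ and $n\ge1$, $h^-(\Q(\zeta_m))$ divides
$h^-(\Q(\zeta_{mn}))$.
\end{cor}

\begin{proof}
Call the two fields $K$ and $L$. By the Chinese remainder theorem,
$\Gal(L/K)$ is the product of its inertia subgroups. So $L\cap K^1=K$,
and the integer $\delta(L/K)$ equals $1$. Example 2 gives
$\kappa_{L/L^+}=1$.
\end{proof}

Neither of the two extra factors in Theorem \ref{T2} can be omitted, as
the following instances of the examples in \cite{L} show. In both,
$h^-(K)=2$, while $h^-(L)=1$ by Theorem \ref{T1} and Theorem \ref{T3}
below.
\begin{enumerate}
\item For $K=\Q(\sqrt{-5}\,)$ and $L=K(i)=K^1$ we have $D=1$,
      $\delta(L/K)=2$ and $\kappa_{L/L^+}=1$.
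\item For $K=\Q(\sqrt{-10}\,)$ and $L=K(i)$ we have $D=\Cl(K)$,
      $\delta(L/K)=1$ and $|\kappa_{L/L^+}|=2$. Thus $D$ need not be a
      quotient of $\Cl^-(L)$, which is why step c) passes from the
      kernel of $1+\sigma$ to its cokernel.
\end{enumerate}

\section{Mets\"ankyl\"a's product formula}

Let $L_1$ and $L_2$ be CM-fields, and put
$$L=L_1L_2,\qquad K=L_1^+L_2^+,\qquad K_i=L_iK,\qquad
  T_i=h^-(K_i)/h^-(L_i).$$
We assume $K_1\ne K_2$, as is implicit in \cite{L}. Then $L/K$ is
biquadratic with intermediate fields $K_1$, $K_2$ and $L^+$. The class
number relation below is due to Louboutin \cite{Lou}, who proved it
analytically; in \cite{L} it is deduced from Kuroda's formula. We recall
the analytic argument, which is the shorter one.

\begin{thm}\label{T3}
With this notation,
$$h^-(L)=\frac{Q(L)}{Q(K_1)Q(K_2)}\cdot\frac{w_L}{w_{K_1}w_{K_2}}\cdot
  h^-(L_1)h^-(L_2)T_1T_2.$$
If $\kappa_{K_i/K}=1$ and $\delta(K_i/L_i)=1$, then $T_i$ is an integer.
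\end{thm}

\begin{proof}
For a CM-field $F$, the analytic class number formula and the regulator
relation \cite[Proposition 4.16]{W} give the following value for the
quotient of Dedekind zeta functions:
$$(\zeta_F/\zeta_{F^+})(0)=2^{(F^+:\Q)}\,\frac{h^-(F)}{Q(F)w_F}.$$
Factoring into the $L$-functions of the characters of $\Gal(L/K)$ shows
that $\zeta_L/\zeta_{L^+}=(\zeta_{K_1}/\zeta_K)(\zeta_{K_2}/\zeta_K)$.
Evaluate at $0$; the powers of $2$ cancel because $(L^+:\Q)=2(K:\Q)$.
The last assertion is Theorem \ref{T2} for $L_i\subset K_i$.
\end{proof}

\begin{cor}[Mets\"ankyl\"a \cite{M}]
Let $L_1$, $L_2$ be imaginary abelian fields whose conductors $f_1$,
$f_2$ are powers of distinct primes $p_1$, $p_2$. Then $T_1$ and $T_2$
are integers, and $h^-(L)=h^-(L_1)h^-(L_2)T_1T_2$.
\end{cor}

\begin{proof}
Put $F_i=\Q(\zeta_{f_i})$. The number
$\gamma_i=N_{F_i/L_i}(1-\zeta_{f_i})$ generates the unique prime of $L_i$
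above $p_i$. The primes above $p_1$ are unramified in $K_1/L_1$ and
ramified in $K_1/K$, so $\gamma_1\OO_{K_1}$ is not extended from $K$. By
Example 1 of Section 2, $Q(K_1)=1$, $\kappa_{K_1/K}=1$ and
$\gamma_1^{1-\sigma}\notin W_{K_1}^2$. The primes above $p_2$ are totally
ramified in $K_1/L_1$, so $\delta(K_1/L_1)=1$. The same holds with the
indices exchanged.

A root of unity of prime power order in $F_1F_2$ lies in $F_1$ or in
$F_2$, and $F_1\cap F_2=\Q$. Hence $W_{K_i}=W_{L_i}$ and
$W_L=W_{L_1}W_{L_2}$, so that $w_{K_1}w_{K_2}=2w_L$.

By Theorem \ref{T3}, it now suffices to prove $Q(L)=2$. We may assume
that $p_2$ is odd. Then $(W_L:W_{K_1})=w_{L_2}/2$ is odd. So is
$d=(F_2:L_2)$, because $F_2/\Q$ is cyclic and $L_2$ is imaginary. The
unit $\varepsilon=N_{F_1F_2/L}(1-\zeta_{f_1}\zeta_{f_2})$ satisfies
$$\varepsilon^{1-\sigma}=N_{F_1F_2/L}(-\zeta_{f_1}\zeta_{f_2})
  =(\gamma_1^{1-\sigma})^d\,N_{F_1F_2/L}(\zeta_{f_2}),$$
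and the last factor has odd order. Therefore
$\varepsilon^{1-\sigma}\notin W_L^2$, so $\varepsilon\notin W_LE_{L^+}$
and $Q(L)=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{F} S. Fujii,
{\em On minus quotients of ideal class groups of cyclotomic fields},
Int. J. Number Theory {\bf 16} (2020), no. 9

\bibitem{H} H. Hasse,
{\em \"Uber die Klassenzahl abelscher Zahlk\"orper},
Springer 1985

\bibitem{Ho} K. Horie,
{\em On a ratio between relative class numbers},
Math. Z. {\bf 211} (1992), 505--521

\bibitem{L} F. Lemmermeyer,
{\em Ideal class groups of cyclotomic number fields I},
Acta Arith. {\bf 72} (1995), 347--359; arXiv:1202.5777

\bibitem{Lou} S. Louboutin,
{\em Determination of all quaternion octic CM-fields with class number 2},
J. London Math. Soc. (2) {\bf 54} (1996), 227--238

\bibitem{LOO} S. Louboutin, R. Okazaki, M. Olivier,
{\em The class number one problem for some non-abelian normal CM-fields},
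Trans. Amer. Math. Soc. {\bf 349} (1997), 3657--3678

\bibitem{MM} J. M. Masley, H. L. Montgomery,
{\em Cyclotomic fields with unique factorization},
J. Reine Angew. Math. {\bf 286/287} (1976), 248--256

\bibitem{M} T. Mets\"ankyl\"a,
{\em \"Uber den ersten Faktor der Klassenzahl des Kreisk\"orpers},
Ann. Acad. Sci. Fenn. Ser. A I {\bf 416} (1967)

\bibitem{O} R. Okazaki,
{\em Inclusion of CM-fields and divisibility of relative class numbers},
Acta Arith. {\bf 92} (2000), 319--338

\bibitem{W} L. C. Washington,
{\em Introduction to Cyclotomic Fields}, 2nd ed., Springer 1997

\bibitem{Y} A. Yokoyama,
{\em On the relative class number of finite algebraic number fields},
J. Math. Soc. Japan {\bf 19} (1967), no. 2

\end{thebibliography}
\end{document}
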